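# Exact invariant measures: How far the measure settles the statistics of weak chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** An infinite invariant measure is often said to force Mittag-Leffler statistics on the observables of an intermittent map. We determine exactly what it forces. We fix an infinite density of index $\alpha\in[0,1]$ and consider all maps with two full $C^1$ branches that preserve it, with no assumption on distortion or mixing. All of them have the same growth exponent. Their possible limit laws are precisely the scale mixtures of the Mittag-Leffler law, and every mixture is attained by an ergodic map that expands away from its fixed point. For the Pomeau-Manneville density $1/x+1/(1+x)$, every law on $(0,\infty)$ occurs. Finally, a Dini condition at a single point is the sharp requirement that removes the random scale.

## I. Introduction

A long record from a chaotic system reveals its stationary density more readily than its equation of motion. For an interval map $T$, the two are linked by the Perron-Frobenius equation
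$$\rho(x)=\sum_{T(y)=x}\frac{\rho(y)}{|T'(y)|},\tag{1}$$
and the inverse problem is to find $T$ from $\rho$. This problem has many solutions, so one asks which dynamical properties they share. The question is delicate when $d\mu=\rho\,dx$ is infinite, as happens for intermittent maps. The sums $S_n\vartheta=\sum_{j<n}\vartheta\circ T^j$ of an integrable observable then grow sublinearly and usually remain random after rescaling.

Venegeroles [1] used the inverse problem to produce maps with explicit infinite densities, including Thaler's family [2]
$$\rho(x)=x^{-1/\alpha}+(1+x)^{-1/\alpha},\qquad 0<\alpha\le1.\tag{2}$$
He argued that an infinite measure by itself imposes a sublinear rate $\zeta_n$ and the convergence in law
$$S_n\vartheta/\zeta_n\to M_\alpha\int\vartheta\,d\mu .\tag{3}$$
Here $M_\alpha$ is the Mittag-Leffler variable. For $0<\alpha\le1$ it equals $Z^{-\alpha}$, where $Ee^{-\lambda Z}=e^{-\lambda^\alpha}$, so that $M_1=1$. The variable $M_0$ is standard exponential.

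The argument of Ref. [1] treats the visits to the chaotic region as a Markov process, following Darling and Kac [3]. Rigorous versions of Eq. (3) replace this step by pointwise dual ergodicity [4], by uniformity or compactness of entrance densities [5,6], or by strong mixing of the return times [7]. Their applications to interval maps rest on bounded distortion; see also Ref. [8]. When regular variation fails, other laws appear along subsequences [9,10]. At the opposite extreme, Aaronson and Weiss [11] showed that any positive law is the limit for some abstract transformation, built by cutting and stacking, with a normalization of index one. These works do not say which laws are compatible with a given density on the interval.

Here we answer that question for all two-branch $C^1$ solutions of Eq. (1).

1. The density determines the growth exponent almost surely (Theorem 1).
2. The possible limit laws are exactly those of $\xi M_\alpha$, where $\xi$ is an arbitrary positive random variable independent of $M_\alpha$ (Theorems 2 and 4).
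3. A modulus of continuity $\omega$ for $T'$ at the reinjection point forces $\xi$ to be constant if and only if $\int_0^1\omega(t)\,dt/t<\infty$ (Theorems 3 and 4).

Thus Eq. (3) can fail for ergodic $C^1$ maps, even with the density (2). It holds up to one random scale factor whenever a limit law exists.

Several tools come from earlier work. Measuring time by conditional tails is a classical martingale device [12]. The concavity argument in Sec. V is a discrete counterpart of Vervaat's theorem that a process of bounded variation with stationary increments, self-similar of index one, is linear [13]. Passing from Keane's $g$-measures [14] to $C^1$ maps follows Quas [15], and transition probabilities that depend on ever longer blocks were used by Bramson and Kalikow [16].

## II. Measure and reinjection

Throughout, $\rho$ is a positive function on $(0,1]$ with two properties.

**(H1)** The function $1/\rho$ extends to a nondecreasing $C^{1+\gamma}$ function on $[0,1]$ that vanishes at $0$, for some $\gamma\in(0,1]$.

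**(H2)** With $\Theta(x)=\int_x^1\rho(t)\,dt/t$, we have $\Theta(x)/\rho(x)\to\alpha\in[0,1]$ as $x\to0$.

For $\alpha>0$, Karamata's theorem [17] shows that (H2) means regular variation of $\rho$ with index $-1/\alpha$. The densities (2) satisfy both conditions. So do the $\alpha=0$ densities $|\Phi'(x)+\Phi'(x+1)|$ of Ref. [1], with $\Phi(x)=\exp(x^{-\beta})-e$.

Let $K=\max(1/\rho)'$. Then $\rho(x)\ge1/(Kx)$, so $\mu$ is infinite, and for $x<x'$,
$$0\le\log\frac{\rho(x)}{\rho(x')}=\int_x^{x'}(1/\rho)'\,d\mu\le K\mu[x,x'],\qquad \log\frac{x'}{x}\le K\mu[x,x'].\tag{4}$$

Let $\mathcal S(\rho)$ be the set of maps that preserve $\mu$ and whose two inverse branches are $C^1$ diffeomorphisms $v_0:[0,1]\to[0,c]$ and $v_1:[0,1]\to[c,1]$, with $v_0(0)=0$. The branch $v_1$ may have either orientation. Put
$$r=(\rho\circ v_1)\,|v_1'|,\qquad \kappa=r(0),\qquad q=r/\rho .$$
We call $r$ the reinjection density and $z=v_1(0)$ the reinjection point. Equation (1) reads $\rho=(\rho\circ v_0)v_0'+r$, so $\sup q<1$. Integrating over $[x,1]$ and using $\int_0^1r=\mu[c,1]$ gives
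$$\mu[v_0(x),x]=\int_0^x r(t)\,dt.\tag{5}$$
By Eq. (4), $T'(0)=1$ and $T(x)-x\sim\kappa x/\rho(x)$. The indifferent fixed point is therefore dictated by the measure.

Conversely, take any continuous $r$ on $[0,1]$ with $0<r<\rho$. Define $v_0$ by Eq. (5), set $c=v_0(1)$, and define $v_1$ by $\mu[c,v_1(x)]=\int_0^xr$. Then
$$v_0'=\frac{\rho-r}{\rho\circ v_0},\qquad v_1'=\frac{r}{\rho\circ v_1},\tag{6}$$
and $v_0'(x)\to1$ as $x\to 0$ by Eq. (4). This gives every member of $\mathcal S(\rho)$ with increasing branches. Thaler's map corresponds to $r(x)=(1+x)^{-1/\alpha}$.

By a *modulus* we mean a positive nondecreasing function $\omega$ on $(0,1]$ that tends to $0$ and is slowly varying at $0$. Let $\mathcal S_\omega(\rho)$ consist of the maps in $\mathcal S(\rho)$ whose second branch satisfies
$$T'(x)-T'(z)=O(\omega(|x-z|)),\qquad x\to z .$$
Since $v_1$ is bi-Lipschitz and $\rho$ is Lipschitz on $[c,1]$, this is equivalent to $r(x)-\kappa=O(\omega(x))$.

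A variable $W$ with values in $(0,\infty)$ is a *limit law* of an ergodic $T$ if, for some $\zeta_n>0$,
$$S_n\vartheta/\zeta_n\to W\int\vartheta\,d\mu$$
in law, for every $\vartheta\in L^1(\mu)$ and every absolutely continuous initial distribution.

Let $Y=(c,1]$, and let $V_n=S_n1_Y$ count the visits to $Y$. We use two standard facts about conservative ergodic maps [4, Secs. 2.2 and 3.6]. First, $S_n\vartheta/V_n\to\int\vartheta\,d\mu/\mu(Y)$ almost everywhere (Hopf's theorem). Second, if $a_n\to\infty$ and $V_n/a_n$ converges in law for one absolutely continuous initial distribution, then it has the same limit for all of them. It therefore suffices to study $V_n$ under $P=\mu|_Y/\mu(Y)$.

## III. Infinite measure maps and their laminar phases

Fix $T\in\mathcal S(\rho)$. By Eq. (5), the points $x_k=v_0^k(1)$ decrease to $0$. Put $I_k=(x_{k+1},x_k]$ and $\ell_k=\log(1/x_k)$.

Let $\varphi$ be the first return time to $Y$, let $F=T^\varphi$, and let $\varphi_N=\sum_{j<N}\varphi\circ F^j$. On $Y$,
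$$V_n>N\iff\varphi_N<n.\tag{7}$$
The inverse branches of $F$ are $v_1v_0^k$, with return time $k+1$. Define
$$p_k(y)=\prod_{j<k}\big[1-q(v_0^jy)\big]=\frac{\rho(v_0^ky)\,(v_0^k)'(y)}{\rho(y)} .$$
A change of variables gives $P(v_1v_0^kB)=\int_B(p_k-p_{k+1})\,dP$ for $B\subset Y$. Summing over $k$, first with $B=Y$, shows that $p_k\to0$ almost everywhere, that $F$ preserves $P$, and that
$$p_k(y)=P(\varphi>k\mid F=y).$$
In particular $T$ is conservative, and it is ergodic exactly when $F$ is.

Without bounded distortion, the ratios $p_k(y)/p_k(y')$ can be unbounded. The measure nevertheless controls the rate at which each $p_k(y)$ decays.

**Lemma 1.** *Uniformly in $y\in Y$,*
$$q(v_0^ky)\sim\frac{\kappa}{\rho(x_k)}\sim\ell_{k+1}-\ell_k,\qquad k(\ell_{k+1}-\ell_k)\to\alpha .$$
*Moreover, $\ell_n=\log[1/\Theta^{-1}(n)]+O(1)$.*

*Proof.* Equation (5) gives $\mu(I_k)\sim\kappa x_k\to0$. By Eq. (4), both $\rho(x)/\rho(x_k)$ and $x/x_k$ tend to $1$ uniformly on $I_k$. Hence $\rho(x_k)(x_k-x_{k+1})\sim\kappa x_k$, which proves the first chain.

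Next, $\Theta(x_{k+1})-\Theta(x_k)\sim\mu(I_k)/x_k\to\kappa$. Thus $\Theta(x_k)\sim\kappa k$, and (H2) gives $\kappa k/\rho(x_k)\to\alpha$. The last claim follows from $\Theta(x_k)\sim\kappa k$ and $\ell_{k+1}-\ell_k=O(1/k)$. ∎

We now introduce
$$D_s(y)=-\log E(e^{-s\varphi}\mid F=y),\qquad g_n=\begin{cases}\Gamma(1-\alpha)\,p_n,&\alpha<1,\\[2pt] n^{-1}\sum_{k<n}p_k,&\alpha=1.\end{cases}\tag{8}$$

**Lemma 2.** *(i) For each $\lambda>0$, $D_{\lambda/n}/g_n\to\lambda^\alpha$ uniformly on $Y$.*

*(ii) There are $\varepsilon_n\to0$ such that, for $n'\ge n$,*
$$\sup_Y\big|(\log g_{n'}+\ell_{n'})-(\log g_n+\ell_n)\big|\le\varepsilon_n(\ell_{n'}-\ell_n).$$
*In particular, $\log g_n\sim-\ell_n$ and $g_{n+1}/g_n\to1$ uniformly.*

*Proof.* By Lemma 1, $p_{\lfloor un\rfloor}/p_n\to u^{-\alpha}$ uniformly on $Y$, for each $u>0$. For each $\varepsilon>0$, the same lemma and $\sup q<1$ give
$$p_k/p_n\le C_\varepsilon\big(n/(k+1)\big)^{\alpha+\varepsilon}\quad(k<n),\qquad p_k/p_n\le1\quad(k\ge n).$$
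Now use
$$1-e^{-D_s}=(1-e^{-s})\sum_{k\ge0}e^{-sk}p_k,\qquad s=\lambda/n .$$

If $\alpha<1$, dominated convergence along any sequence of points $y_n$ shows that the right side is asymptotic to
$$p_n\,\lambda\int_0^\infty e^{-\lambda u}u^{-\alpha}\,du=\lambda^\alpha g_n.$$
If $\alpha=1$, Fatou's lemma gives $np_n=o(\sum_{k<n}p_k)$ uniformly. The bounds above give $\sum_ke^{-sk}p_k-\sum_{k<n}p_k=O(np_n)$. The right side is therefore asymptotic to $\lambda g_n$.

Finally, $\log(g_n/g_{n+1})$ equals $-\log[1-q(v_0^ny)]$ if $\alpha<1$, and $(1+o(1))/n$ if $\alpha=1$. In both cases it is uniformly asymptotic to $\ell_{n+1}-\ell_n$. Summation gives (ii). Hence $g_n\to0$ uniformly, and (i) follows. ∎

## IV. Invariant measure as a clock

The sums of $D_s$ along an orbit act as a clock for the return times. The following inequality makes this precise without any mixing assumption.

**Lemma 3.** *Let $C=\sum_{j=1}^ND_s\circ F^j$, and let $U_\pm\ge0$ be measurable functions of $F^Ny$. Then*
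$$Ee^{-U_+}-P(C>U_+)\le Ee^{-s\varphi_N}\le Ee^{-U_-}+P(C<U_-).$$

*Proof.* Let $\mathcal F_j$ be the $\sigma$-field generated by $F^j$. The factor
$$X_j=\exp(-s\varphi\circ F^{j-1}+D_s\circ F^j)$$
is $\mathcal F_{j-1}$-measurable and satisfies $E(X_j\mid\mathcal F_j)=1$. If $\epsilon_j\in\{0,1\}$ is $\mathcal F_j$-measurable, conditioning successively on $\mathcal F_1,\dots,\mathcal F_N$ shows that $X=\prod_{j=1}^NX_j^{\epsilon_j}$ satisfies $E(X\mid\mathcal F_N)=1$.

For the upper bound, take all $\epsilon_j=1$. Then $e^{-s\varphi_N}\le Xe^{-U_-}$ on $\{C\ge U_-\}$.

For the lower bound, take $\epsilon_j=1$ exactly when $\sum_{i=j}^ND_s\circ F^i\le U_+$. Then $Xe^{-U_+}\le1$ everywhere, and $Xe^{-U_+}\le e^{-s\varphi_N}$ on $\{C\le U_+\}$. Taking expectations finishes the proof. ∎

A first consequence is that the measure settles the intensity of chaos on the logarithmic scale.

**Theorem 1.** *For every $T\in\mathcal S(\rho)$, almost everywhere,*
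$$\log V_n\sim\log\frac1{\Theta^{-1}(n)},\qquad\text{and hence}\qquad\frac{\log V_n}{\log n}\to\alpha .$$
*If $T$ is ergodic and $\alpha>0$, then $\log|(T^n)'|\sim S_n\mathcal I$ almost everywhere, for a positive $\mathcal I\in L^1(\mu)$. In particular, $\log|(T^n)'|=n^{\alpha+o(1)}$.*

*Proof.* Lemma 3 with constant $U_\pm$ gives
$$e^{-N\sup D_s}\le Ee^{-s\varphi_N}\le e^{-N\inf D_s}.$$
Take $s=1/n$ and $N_\pm=\lfloor e^{(1\pm\varepsilon)\ell_n}\rfloor$. By Eq. (7), Markov's inequality and Lemma 2, for large $n$,
$$P(V_n>N_+)\le\exp(1-e^{\varepsilon\ell_n/2}),\qquad P(V_n\le N_-)\le2N_-\sup D_{1/n}\le e^{-\varepsilon\ell_n/2}.$$
Apply the Borel-Cantelli lemma along times $n_j$ with $\ell_{n_j}=j+o(1)$. Monotonicity of $V_n$ then gives $\log V_n\sim\ell_n$ almost everywhere on $Y$. Every orbit in $(0,1]$ enters $Y$, so Lemma 1 gives the first claim.

For the second, let $\mathcal I=-\log(q\circ T)$ on $Y$ and $\mathcal I=-\log(1-q\circ T)$ elsewhere. Then
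$$\log|(T^n)'|=S_n\mathcal I+\log\rho-\log\rho\circ T^n,\qquad\int\mathcal I\,d\mu\le\int_0^1r\,(1-\log q)\,dx<\infty .$$
Since $P(\varphi>k)=k^{-\alpha+o(1)}$, almost surely $\varphi\circ F^j\le j^{2/\alpha}$ for large $j$. Also $\rho\asymp k+1$ on $I_k$. Hence $\log\rho\circ T^n=O(\log n)$, which is negligible by Hopf's theorem and the first claim. ∎

For $\alpha>0$, the limit laws below therefore apply to finite-time Lyapunov exponents as well. They all come from the following criterion.

**Lemma 4.** *Let $n_i\to\infty$ and $a_i\to\infty$, and put*
$$C_i(t)=\sum_{j=1}^{\lfloor ta_i\rfloor}g_{n_i}\circ F^j .$$
*Suppose that $C_i(t)/C_i(1)\to t$ in probability for each $t>0$, and that $C_i(1)\to\Lambda$ in law on $[0,\infty]$. Then, under $P$, $V_{n_i}/a_i\to M_\alpha/\Lambda$ in law on $[0,\infty]$, with $M_\alpha$ independent of $\Lambda$.*

*Proof.* Fix $t,\lambda>0$, and let $N=\lfloor ta_i\rfloor$ and $s=\lambda/n_i$. The variable
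$$U=\lambda^\alpha[C_i(2t)-C_i(t)]$$
is a function of $F^Ny$ and tends in law to $\lambda^\alpha t\Lambda$. By Lemma 2(i), the sum $C$ of Lemma 3 satisfies $C/U\to1$ in probability. Taking $U_\pm=(1\pm\varepsilon)U$ and then letting $\varepsilon\to0$ gives
$$Ee^{-\lambda\varphi_N/n_i}\to Ee^{-\lambda^\alpha t\Lambda}.$$

If $\alpha>0$, this says that $\varphi_N/n_i\to(t\Lambda)^{1/\alpha}Z$ in law on $[0,\infty]$, with $Z$ independent of $\Lambda$. If $\alpha=0$, the limit is carried by $\{0,\infty\}$ and has mass $Ee^{-t\Lambda}$ at $0$. In either case Eq. (7) gives
$$P(V_{n_i}>ta_i)\to\operatorname{Prob}(M_\alpha/\Lambda>t)$$
at every continuity point $t$. ∎

## V. Infinite measure implies mixed Mittag-Leffler statistics

In general the clock need not run linearly, as Lemma 4 requires. We show that it must do so on most scales. Each departure from linearity increases a concave functional, and Lemma 2 limits the total increase.

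**Theorem 2.** *Let $T\in\mathcal S(\rho)$. Suppose that $V_n/\zeta_n\to W$ in law under $P$, for some $\zeta_n>0$ and some $W$ with values in $(0,\infty)$. Then $W$ has the law of $\xi M_\alpha$, where $\xi$ takes values in $(0,\infty)$ and is independent of $M_\alpha$.*

No ergodicity of $T$ and no regularity of $\zeta_n$ is assumed.

*Proof.* Write $u_{n,m}=\sum_{j=1}^{2^m}g_n\circ F^j$ and
$$\mathcal L(n,m)=E\log(2^{-m}u_{n,m})+\ell_n .$$
By Lemma 2(ii), for $n'\ge n$,
$$\sup_m|\mathcal L(n,m)|=o(\ell_n),\qquad\sup_m|\mathcal L(n',m)-\mathcal L(n,m)|\le\varepsilon_n(\ell_{n'}-\ell_n).\tag{9}$$
With $u=u_{n,m}$ and $u'=u\circ F^{2^m}$, stationarity gives
$$\Delta(n,m):=\mathcal L(n,m+1)-\mathcal L(n,m)=E\log\frac{u+u'}{2\sqrt{uu'}}\ge0.\tag{10}$$

Let $n_m$ be the least $n$ such that $P(u_{n,m}\le1)\ge1/2$. This sequence is nondecreasing and tends to infinity. For large $m$,
$$2^m\inf g_{n_m}\le1<2^m\sup g_{n_m-1},$$
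so Lemma 2(ii) gives $\ell_{n_m}\sim m\log2$.

Fix $k\ge0$. Telescoping $\mathcal L(n_m,m-k)$ in $m$ and using Eq. (9), we obtain
$$\sum_{m=k}^{M}\Delta(n_m,m-k)\le|\mathcal L(n_{M+1},M+1-k)|+|\mathcal L(n_k,0)|+\sum_{m=k}^M\varepsilon_{n_m}(\ell_{n_{m+1}}-\ell_{n_m})=o(M).$$
All terms on the left are nonnegative. A diagonal choice therefore gives $m_i\to\infty$ such that $\Delta(n_{m_i},m_i-k)\to0$ for every $k$.

Form $C_i(t)$ with time $n_{m_i}$ and $a_i=2^{m_i}$. By Eq. (10) and stationarity, the sums of $g_{n_{m_i}}$ over two adjacent blocks of length $2^{m_i-k}$ have ratio tending to $1$ in probability. Hence $C_i(t)/C_i(1)\to t$ in probability for dyadic $t$. By monotonicity this holds for all $t>0$.

Pass to a subsequence on which $C_i(1)\to\Lambda$ in law on $[0,\infty]$ and $\zeta_{n_{m_i}}/a_i\to b\in[0,\infty]$. The definition of $n_m$, together with $g_n/g_{n-1}\to1$, gives
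$$\operatorname{Prob}(\Lambda\le1)\ge\tfrac12,\qquad\operatorname{Prob}(\Lambda\ge1)\ge\tfrac12 .$$
By Lemma 4, $bW$ and $M_\alpha/\Lambda$ have the same law. The value $b=0$ would force $\Lambda=\infty$ almost surely, and $b=\infty$ would force $\Lambda=0$. Both are excluded. Therefore $0<\Lambda<\infty$ almost surely, and we take $\xi=1/(b\Lambda)$. ∎

The function $EM_\alpha^{it}=\Gamma(1+it)/\Gamma(1+i\alpha t)$ has no real zeros, so $W$ determines the law of $\xi$. Also, if $EW<\infty$, then
$$\frac{EW^2}{(EW)^2}\ge\frac{2\Gamma(1+\alpha)^2}{\Gamma(1+2\alpha)},$$
with equality only for constant $\xi$. The Mittag-Leffler law thus has the smallest relative fluctuation that the measure allows.

A little regularity at one point makes $\xi$ constant. This direction is close to the criterion of Thaler and Zweimüller [5], which starts from a uniform convergence like the one proved below.

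**Theorem 3.** *If $\int_0^1\omega(t)\,dt/t<\infty$, then every ergodic $T\in\mathcal S_\omega(\rho)$ has limit law $M_\alpha$, with $\zeta_n=1/[\mu(Y)\,Eg_n]$.*

*Proof.* For $x\in I_k$,
$$|q(x)-q(x_k)|\le C\left[\frac{\omega(x_k)}{\rho(x_k)}+\frac1{\rho(x_k)}-\frac1{\rho(x_{k+1})}\right].$$
By Lemma 1 and slow variation, the first term is $O(\int_{I_k}\omega(t)\,dt/t)$. The other two telescope. Hence $\log[p_n(y)/p_n(1)]$ converges uniformly to a bounded function.

It follows that $g_n/Eg_n$ converges uniformly to a bounded function of mean one. For $\alpha=1$ this step uses $\sum_kEp_k=\mu(0,1]/\mu(Y)=\infty$. Birkhoff's theorem for $F$ now verifies the hypotheses of Lemma 4, with $a_n=1/Eg_n$ and $\Lambda=1$. ∎

## VI. Every mixture occurs

We now show that neither Theorem 2 nor the Dini condition of Theorem 3 can be improved.

**Theorem 4.** *Let $\omega$ be a modulus with $\int_0^1\omega(t)\,dt/t=\infty$, for instance $1/\log(e/t)$. Let $\xi$ be any random variable with values in $(0,\infty)$, independent of $M_\alpha$. Then there is an ergodic $T\in\mathcal S_\omega(\rho)$, with $T'>1$ on $(0,1]$, whose limit law is $\xi M_\alpha$.*

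The idea is to multiply the tails $p_k$ by a random factor that stays nearly constant over very many returns. As $k$ grows, the factor is slowly replaced by fresh randomness. Its mean is kept extremely close to one, which lets us retain the density $\rho$ exactly.

### A. Reference tails and time scales

Rescale $\omega$ so that $\omega\le1/8$. Let $\kappa_0\in(0,\rho(1)/2)$ be small. Constants denoted by $C$ in this section depend only on $\rho$.

Let $t_k$ be the points $x_k$ of the map with $r\equiv\kappa_0$. Thus $t_0=1$ and $\mu[t_{k+1},t_k]=\kappa_0t_k$. By the mean value theorem,
$$\pi_k:=1-\frac{t_{k+1}}{t_k}=\frac{\kappa_0}{\rho(s_k)}\quad\text{for some }s_k\in[t_{k+1},t_k].$$
The $\pi_k$ are nonincreasing and at most $1/2$, and $k\pi_k\to\alpha$ by Lemma 1. Equation (4) gives
$$0\le\pi_{k-1}-\pi_k\le C\kappa_0t_k\pi_k.\tag{11}$$

Put $\sigma_k=\pi_k\omega(t_k)$ if $\alpha<1$, and $\sigma_k=\pi_k\min\{\omega(t_k),1/\log(k+2)\}$ if $\alpha=1$. We claim that $\sum\sigma_k=\infty$. For $\alpha<1$ this follows from
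$$\sum_k\pi_k\omega(t_k)\ge\frac12\int_0^1\omega(t)\,\frac{dt}{t}=\infty.$$
For $\alpha=1$, the sum of $\sigma_k$ over $\sqrt n\le k\le n$ is at least a constant times $\min\{\omega(t_n)\log n,1\}$. Convergence of the series would force $\omega(t_n)\log n\to0$. Then $\sigma_k=\pi_k\omega(t_k)$ eventually, a contradiction.

Define $\theta_0=\theta_1=1$ and
$$\theta_{k+1}=\theta_k+\frac{\sigma_k}{27\,\theta_k^3},\qquad k\ge1,$$
so that $\theta_k\uparrow\infty$. For integers $i\ge1$, set
$$k_i=\max\{k:\theta_k\le i+1\},\qquad\tau_i=\frac{i(i+1)}{t_{k_i}},\qquad\delta_i=\frac{2^{-k_i}}{i^2\tau_i}.$$

### B. A slowly moving random factor

We first work with the doubling map $T_*$ on $(0,1]$ and its first return map to $Y_*=(1/2,1]$. We reuse the letters $F,\varphi,P,p_k$ for this model. They will become the objects of Sec. III after a conjugacy.

The inverse branches of $F$ are $b_d(y)=1/2+2^{-d}y$, $d\ge1$, with return time $d$. A cylinder of length $M$ is an interval $b_{d_1}\cdots b_{d_M}(Y_*)$.

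Call an $F$-invariant probability $P$ *admissible* if
$$P(\varphi=1\mid F)=\pi_0,\qquad P(\varphi>k)\le t_k^{1/4}\quad\text{for all }k.$$
The choices in this subsection work for all admissible $P$ at once. Under any of them, the variables $\eta_j=1_{\{\varphi=1\}}\circ F^j$ are independent Bernoulli variables with mean $\pi_0$.

Choose disjoint blocks $J_l$ of consecutive positive integers, with $|J_l|\pi_0(1-\pi_0)\ge l^3\tau_l^2$, and put
$$B_l=\frac{\sum_{j\in J_l}(\eta_j-\pi_0)}{\sqrt{|J_l|\pi_0(1-\pi_0)}},\qquad G_i=\frac1{\sqrt i}\sum_{l=i+1}^{2i}B_l .$$
By Lindeberg's theorem, $G_i$ tends in law to a standard normal variable $G$. Moreover,
$$EG_iG_{i+1}=\frac{i-1}{\sqrt{i(i+1)}}\to1,\qquad|G_i\circ F^j-G_i|\le\frac1i\quad(j\le\tau_i).\tag{12}$$
The last bound holds because a shift by $j$ changes a block sum by at most $j$.

Take a nondecreasing $Q:\mathbb R\to(0,\infty)$ such that $Q(G)$ has the law of $1/\xi$. Put
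$$H_i=\min\{i,\max\{1/i,Q(G_i)\}\},\qquad L_i=EH_i.$$
The numbers $L_i$ do not depend on the admissible law. Since $Q$ is continuous off a countable set, $Q(G_i)\to1/\xi$ in law, and Eq. (12) gives
$$\max_{l\in\{i,i+1\}}\ \max_{j\le\tau_i}\left|\frac{H_l\circ F^j}{Q(G_i)}-1\right|\to0\quad\text{in probability}.\tag{13}$$

The functions $H_i$ are discontinuous, so we cut them off. Fix $i$. The function $H_i$ is constant on the cylinders of some length $M$. For an integer $R$, consider the points whose first $M$ return times are at most $R$ and for which
$$F^My\in[1/2+2^{-R},\,1-2^{-R}].$$
They form finitely many closed intervals, each in the interior of a cylinder of length $M$. Their complement has probability at most
$$Mt_R^{1/4}+t_{R-1}^{1/4}+\pi_0^{R-1},$$
which is below $\delta_i$ for large $R$. We can therefore choose a continuous $\chi_i:[1/2,1]\to[0,1]$ that vanishes near both endpoints, such that $\chi_iH_i$ is continuous and
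$$P(\chi_i\ne1)\le\delta_i\quad\text{for every admissible }P.\tag{14}$$

### C. The return process

Put $e_0=1$ and $e_k=(1-\pi_0)/(1-\pi_{k-1})$ for $k\ge1$. Define on $[1/2,1]$
$$\beta_k(y)=e_k^{\,2y-1},\qquad A_{i,k}=\chi_iH_i+(1-\chi_i)L_i\beta_k .$$
Extend $A_{i,k}$ and $L_i$ to real $i\ge1$ by linear interpolation, and set
$$f_k=\frac{A_{\theta_k,k}}{L_{\theta_k}},\qquad p_k=t_kf_k,\qquad q_k=1-\frac{p_{k+1}}{p_k}.$$
These functions are continuous, with $f_0=f_1=1$, $f_k(1/2)=1$ and $f_k(1)=e_k$. Hence
$$q_0\equiv\pi_0,\qquad q_k(1/2)=\pi_k=q_{k+1}(1).$$
The formula $q_*(2^{-k}y)=q_k(y)$ thus defines a continuous function on $(0,1]$.

We have $\beta_k\in[1/2,1]$, $A_{i,k}\in[1/(2i),i]$ and $L_i\in[1/i,i]$. So $\log(A_{\theta,k}/L_\theta)$ is $3(i+1)^2$-Lipschitz in $\theta\in[i,i+1]$. It is also $1$-Lipschitz in $\log\beta_k$. The definition of $\theta_k$ and Eq. (11) give
$$|\log(f_{k+1}/f_k)|\le\sigma_k/\theta_k+C\kappa_0t_k\pi_k.\tag{15}$$
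For small $\kappa_0$, it follows that
$$|q_k/\pi_k-1|\le2\omega(t_k)+C\kappa_0t_k\le\tfrac12.\tag{16}$$
In particular, $p_k$ decreases strictly in $k$, and $p_k\le\prod_{j<k}(1-\pi_j/2)\le t_k^{1/4}$.

Consider the Markov chain on $[1/2,1]$ that jumps from $y$ to $b_d(y)$ with probability $p_{d-1}(y)-p_d(y)$. It is a Feller chain on a compact space, so its stationary laws form a nonempty compact convex set. Let $P$ be an extreme point. It is carried by $Y_*$ and satisfies
$$P(b_dB)=\int_B(p_{d-1}-p_d)\,dP,\qquad B\subset Y_*.\tag{17}$$
Thus $P$ is $F$-invariant and admissible. It is ergodic, since its restriction to an invariant set again satisfies Eq. (17). A cylinder of length $M$ has positive probability, at most $(1-\pi_0)^M$. So $P$ has full support and no atoms.

By Eq. (14), $|EA_{i,k}-L_i|\le i\delta_i\le2^{-k_i}L_i$. An integer index $i$ enters $f_k$ only if $k\le k_i$. Therefore
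$$|Ef_k-1|\le2^{-k}.\tag{18}$$

### D. The interval map

Define a measure on $(0,1]$ by $\nu(2^{-k}B)=\kappa_0\int_Bp_k\,dP$ for $B\subset Y_*$. It has full support and no atoms, and it is infinite by Eq. (18). Hence
$$\mu[h(x),1]=\nu[x,1]$$
defines an increasing homeomorphism $h$ of $(0,1]$ that sends $\nu$ to $\mu$. Put
$$T=h\circ T_*\circ h^{-1},\qquad r=\rho\cdot(q_*\circ h^{-1}).$$

By Eq. (17) and the definition of $\nu$, for measurable $A\subset(0,1]$,
$$\nu\big((1+A)/2\big)=\int_Aq_*\,d\nu,\qquad\nu(A/2)=\int_A(1-q_*)\,d\nu .$$
The inverse branches of $T$ therefore satisfy $\mu(v_1A)=\int_Ar\,dx$ and $\mu(v_0A)=\int_A(\rho-r)\,dx$. Taking intervals for $A$ gives Eq. (6) on $(0,1]$, where $r$ is continuous. It remains to bound $r$ and to examine it at $0$.

Let $\mathcal E=\kappa_0\sum_jt_j(Ef_j-1)$, so that $|\mathcal E|\le2\kappa_0$. For $x\in h(2^{-k}Y_*)$, Eq. (18) gives
$$\big|\mu[x,1]-\mu[s_k,1]-\mathcal E\big|\le C\kappa_0t_k .$$
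By Eq. (4), $x\asymp t_k$ and $\rho(x)/\rho(s_k)\le e^{C\kappa_0}$. With $\lambda_0=(1/\rho)'(0)$, Eq. (4) and (H1) also give
$$\log\frac{\rho(x)}{\rho(s_k)}=\lambda_0\mathcal E+O(t_k^\gamma).$$
Now $r(x)=\kappa_0\,[\rho(x)/\rho(s_k)]\,[q_*(h^{-1}x)/\pi_k]$. By Eq. (16) and the slow variation of $\omega$,
$$r(x)=\kappa_0e^{\lambda_0\mathcal E}\,[1+O(\omega(x))],\qquad r\le\tfrac32\kappa_0e^{C\kappa_0}<\rho(1),$$
provided that $\kappa_0$ is small.

Thus $T\in\mathcal S_\omega(\rho)$. Since $\rho$ is nonincreasing, Eq. (6) gives $T'>1$ on $(0,1]$. The map $h$ carries $F,\varphi,P,p_k$ to the corresponding objects for $T$. In particular $T$ is ergodic, and $\mu(Y)=\kappa_0$.

### E. The limit law

Let $\bar g_n$ be defined as $g_n$ in Eq. (8), with $t_k$ in place of $p_k$. We claim that
$$g_n\sim\bar g_nf_n\quad\text{uniformly}.\tag{19}$$
For $\alpha<1$ this is an equality.

For $\alpha=1$, we must have $\lambda_0>0$. Otherwise (H1) would give $1/\rho=O(x^{1+\gamma})$, which contradicts regular variation with index $-1$. Lemma 1 then gives $t_k\asymp1/k$, so $w_k=\sum_{j<k}t_j\asymp\log k$. The right side of Eq. (15) is therefore $o(t_k/w_k)$. Consequently $f_kw_k\to\infty$ uniformly, and
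$$f_{k+1}w_{k+1}-f_kw_k=f_kt_k+(f_{k+1}-f_k)w_{k+1}=p_k(1+o(1))$$
uniformly. Summation proves Eq. (19).

Set $a_n=L_{\theta_n}/\bar g_n$ and $i=\lfloor\theta_n\rfloor$. The $L_i$ are bounded below, because $H_i\to1/\xi$ in law, so $a_n\to\infty$. Since $\bar g_n\ge t_n$, we also have $a_n\le\tau_i/i$.

By Eq. (14), with probability tending to one, $\chi_i\circ F^j=\chi_{i+1}\circ F^j=1$ for all $1\le j\le\tau_i$. On this event, $L_{\theta_n}f_n\circ F^j$ is a convex combination of $H_i\circ F^j$ and $H_{i+1}\circ F^j$. Equations (13) and (19) now give, for each $t>0$,
$$\frac1{Q(G_i)}\sum_{j=1}^{\lfloor ta_n\rfloor}g_n\circ F^j\to t\quad\text{in probability}.$$
Lemma 4 applies along the full sequence, with $\Lambda=1/\xi$. Hence $V_n/a_n\to\xi M_\alpha$, and $T$ has limit law $\xi M_\alpha$ with $\zeta_n=a_n/\kappa_0$. This proves Theorem 4. ∎

## VII. Concluding remarks

For densities satisfying (H1) and (H2), Theorems 2 and 4 give the complete list of limit laws among two-branch $C^1$ solutions of the inverse Perron-Frobenius problem. When $\alpha<1$, the list is restrictive: it contains no constant law and no bounded law. When $\alpha=1$, it contains every law on $(0,\infty)$. The full range of laws found by Aaronson and Weiss [11] therefore occurs among $C^1$ maps that share their invariant density with $x+x^2\pmod 1$.

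The growth rate is settled only on the logarithmic scale. In Sec. VI, the ratio of $\zeta_n$ to the classical sequence of Theorem 3 is asymptotic to $L_{\theta_n}$. By Fatou's lemma, this ratio tends to infinity when $E(1/\xi)=\infty$. The exponent, however, is the same for all solutions, by Theorem 1.

We have not claimed that every $C^1$ solution has a limit law, nor have we treated critical points or several indifferent fixed points. In the last case, it would be natural to ask what replaces the generalized arcsine laws [5,7] once bounded distortion is dropped.
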